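\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace,tikz}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\kbp}{\texttt{$k$-BAL\-ANCED PAR\-TI\-TION\-ING}\xspace}
\newcommand{\tp}{\texttt{3-PARTITION}\xspace}

\begin{document}

\title{A Short Proof that Fast Balanced Partitioning\\ is Hard on Grids and Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \kbp problem asks for a division of an $n$-vertex graph into $k$ parts of
equal size that cuts as few edges as possible. Feldmann proved that it remains
hard when the parts may be too large by a factor of $1+\eps$: unless P=NP, no
algorithm running in time polynomial in $n/\eps$ approximates the cut within
$n^c/\eps^d$, where $d$ is any constant, $c<1/2$ on \emph{solid grid graphs},
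and $c<1$ on \emph{trees}. We give a short proof of both statements, and of the
hardness of perfectly balanced partitioning on solid grids. The only outside
result we use is the strong NP-hardness of \tp. In place of an isoperimetric
theorem we observe that a small cut misses one row and most columns of a grid,
and in place of an equation for the size of the instance we make one explicit
choice that serves all three results.
\end{abstract}

\section{Problem and Setting}

An instance of \kbp consists of a graph on $n$ vertices and an integer $k$. A
partition of the vertices into $k$ sets is \emph{perfectly balanced} if no set
has more than $\lceil n/k\rceil$ elements, and the goal is to find such a
partition of minimum \emph{cut size}, i.e.\ with the fewest edges running
between different sets. The problem arises when the cells of a finite element
mesh are distributed over $k$ processors, and meshes of squares lead to the
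following class. A \emph{solid grid graph} is a finite connected subgraph of
the infinite two-dimensional grid in which every bounded face is a unit square.

On general graphs no finite approximation ratio can be achieved in polynomial
time, unless P=NP~\cite{AR06}. One therefore relaxes the balance as well as the
cut size. Given $\eps>0$, a partition is \emph{near-balanced} if its $k$ sets
have at most $(1+\eps)\lceil n/k\rceil$ elements each. An algorithm has
\emph{ratio} $\alpha$ if its cut size is at most $\alpha$ times that of the best
perfectly balanced partition. It runs in \emph{fully polynomial time} if it
takes $\eps$ as part of the input and its running time is polynomial in
$n/\eps$.

Feldmann~\cite{Fel13} showed that, unless P=NP, fully polynomial time algorithms
cannot compute near-balanced partitions with ratio $n^c/\eps^d$, for any
constant $d$ and any constant $c<1/2$ on solid grids, or $c<1$ on trees. He also
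ruled out ratio $n^c$ with $c<1/2$ for perfectly balanced partitions of solid
grids. We reprove these results, with the same range of parameters, as
Theorems~\ref{thm:grids}, \ref{thm:exact} and~\ref{thm:trees}.

The proof in~\cite{Fel13} turns each integer of a \tp instance into a gadget,
which is a rectangle or a star. We keep these gadgets, apart from their
dimensions, and replace the analysis. The original analysis has three parts.
It bounds the number of vertices that a small cut can separate from the
rectangles by an isoperimetric result of Papadimitriou and Sideri~\cite{PS96}.
It counts these ``minority vertices'' over all gadgets, and compares the count
with a lower bound on the size of each set. Finally, as the gadget sizes are
defined in terms of $n$, it solves a nonlinear equation for $n$ in the proof of
each theorem.

None of these steps is needed. The exponents $c$ and $d$ leave room to waste any
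fixed polynomial in the size of the \tp instance, and we spend this room on a
cruder requirement: a cut of $\eps h$ edges should leave a $1-\eps$ fraction of
each gadget in one piece. For a rectangle of height $h$ this is seen by looking
at its rows and columns. It concerns one gadget at a time, and it gives a
solution to \tp by a single inequality. It also holds for every $h$, so we can
let $h$ be a fixed power of a number read off from the \tp instance.

\paragraph*{Related Work.}
The reduction from \tp with one connected piece per integer is due to Andreev
and R\"acke~\cite{AR06}. Feldmann and Foschini~\cite{FF15} used star gadgets to
exclude ratio $n^c$, for $c<1$, for perfectly balanced partitions of trees. They
also showed that ratio $O(\log n)$ is attainable on all graphs for each fixed
$\eps>0$, so the restriction to fully polynomial time is essential. Later
articles on trees~\cite{FST17} and on grids~\cite{HZGX21} quote these hardness
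results, and we know of no proof of the bicriteria bounds other than
Feldmann's.

The two devices we use are old. Enlarging gadgets by a polynomial factor is the
usual way to widen a gap. Arguing with an intact row and the columns that cross
it is folklore, familiar from the lower bound on the tree-width of
grids~\cite[Chapter~12]{Die17}. Papp, Anegg and Yzelman~\cite{PAY23} use grid
gadgets that are expensive to split in a similar way, in a reduction for
hypergraph partitioning. Our contribution is to show that these devices suffice
for Feldmann's theorems.

\section{A Single Reduction}

We reduce from the following problem. It is NP-hard in the strong
sense~\cite{GJ79}, i.e.\ even when its integers are written in unary, and so we
may take $ks$ to be at most the length of the input.

\begin{dfn}[\tp]
The input consists of positive integers $s$ and $a_1,\ldots,a_{3k}$, where the
$a_i$ lie strictly between $s/4$ and $s/2$ and add up to $ks$. The question is
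whether the $a_i$ can be split into $k$ groups, each of sum $s$. (The bounds on
the $a_i$ force every such group to be a triple.)
\end{dfn}

Our gadgets need only one property.

\begin{dfn}
A graph is \emph{$h$-robust} if, for every $0<\eps<1$, deleting any set of at
most $\eps h$ edges leaves a connected component that contains at least a
$1-\eps$ fraction of the vertices.
\end{dfn}

The next lemma turns robust gadgets into hardness. Its parameter $r$ measures
how many vertices it costs to be $h$-robust, and will be $2$ for grids and $1$
for trees.

\begin{lem}\label{lem:reduction}
Let $\mathcal C$ be a graph class and $r\geq 1$ a fixed integer. Suppose that
for any \tp instance and any integer $h\geq 1$ we can construct, in time
polynomial in $ks$ and $h$, a graph $G\in\mathcal C$ that consists of
\begin{itemize}
\item disjoint $h$-robust gadgets $G_1,\ldots,G_{3k}$, where $G_i$ has $a_ih^r$
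vertices, and
\item at most $3k$ further edges.
\end{itemize}
Let $c<1/r$ and $d$ be constants. If a fully polynomial time algorithm
$\mathcal A$ computes near-balanced partitions with ratio $n^c/\eps^d$ on
$\mathcal C$, then P=NP.
\end{lem}

\begin{proof}
We will only use $\eps<1$, so raising $c$ or $d$ weakens the guarantee, and we
may assume $c,d\geq 0$. Fix an integer $q\geq (d+3)/(1-rc)$. Given a \tp
instance, put
\[
N=4ks,\qquad \eps=1/N,\qquad h=N^q,
\]
and construct $G$. It has $n=ksh^r$ vertices, so $\lceil n/k\rceil=sh^r$. Run
$\mathcal A$ on $(G,k,\eps)$, and accept if the cut size is at most $\eps h$.
Since $q$ is a constant, this takes time polynomial in $ks$. We show that we
accept exactly when the instance has a solution.

Suppose that it has one. Grouping the gadgets accordingly gives a perfectly
balanced partition of cut size at most $3k\leq N$. We have $n^c\leq Nh^{rc}$
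because $c<1$, and $h^{1-rc}\geq N^{d+3}$ by the choice of $q$. Thus
$\mathcal A$ cuts at most
\[
N\cdot n^c/\eps^d\;\leq\; N^{d+2}h^{rc}\;\leq\; h/N\;=\;\eps h
\]
edges, and we accept.

Conversely, suppose that the sets $V_1,\ldots,V_k$ computed by $\mathcal A$ have
cut size at most $\eps h$. Delete the cut edges. By robustness each $G_i$ keeps
a component with at least $(1-\eps)a_ih^r$ vertices. This component lies within
one set $V_j$, and we put $a_i$ into group $j$. If $t_j$ is the sum of group
$j$, then
\[
(1-\eps)\,t_jh^r\;\leq\;|V_j|\;\leq\;(1+\eps)\,sh^r .
\]
Were $t_j\geq s+1$, this would give $1\leq(2s+1)\eps$, which is false since
$\eps\leq 1/(4s)$. So each of the $k$ groups has sum at most $s$. The total is
$ks$, and hence each has sum exactly $s$.
\end{proof}

\section{Application to Grids and Trees}

It remains to supply the gadgets. A \emph{rectangle} is the Cartesian product of
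two paths; its rows and columns are pairwise edge-disjoint paths.

\begin{lem}\label{lem:rectangle}
A rectangle with $h$ rows and at least $h$ columns is $h$-robust.
\end{lem}

\begin{proof}
Delete at most $\eps h$ edges. As $\eps h<h$, some row stays intact. As there
are at least $h$ columns, at least a $1-\eps$ fraction of them stay intact. Each
intact column meets the intact row, so all of these columns lie in one
component (Figure~\ref{fig:grid}).
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.45]
\draw[gray] (0,0) grid (7,3);
\draw[gray] (8,0) grid (19,3);
\draw[gray] (20,0) grid (27,3);
\draw[gray] (7,0)--(8,0) (19,0)--(20,0) (27,0)--(28,0);
\node at (29,0) {$\cdots$};
\draw[very thick] (8,2)--(19,2);
\foreach \x in {8,9,11,12,13,14,15,17,18,19}
  {\draw[very thick] (\x,0)--(\x,3);}
\node at (10,0.5) {$\times$};
\node at (16,2.5) {$\times$};
\node at (12.5,1) {$\times$};
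\node at (3.5,-1) {$G_1$};
\node at (13.5,-1) {$G_2$};
\node at (23.5,-1) {$G_3$};
\end{tikzpicture}
\caption{Rectangles of height $h=4$. After the three marked edges of $G_2$ are
deleted, an intact row still connects all intact columns.}
\label{fig:grid}
\end{figure}

\begin{thm}\label{thm:grids}
Let $c<1/2$ and $d$ be constants. Unless P=NP, no fully polynomial time
algorithm for \kbp on solid grid graphs computes, for every $\eps>0$, sets of
size at most $(1+\eps)\lceil n/k\rceil$ with ratio $\alpha=n^c/\eps^d$.
\end{thm}

\begin{proof}
Let $G_i$ be the rectangle with $h$ rows and $a_ih$ columns, which is $h$-robust
by Lemma~\ref{lem:rectangle}. Place the rectangles side by side, and join
consecutive ones by an edge between their adjacent bottom corners. These $3k-1$
edges are bridges and create no bounded face, so the result is a solid grid
graph. Apply Lemma~\ref{lem:reduction} with $r=2$.
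\end{proof}

The perfectly balanced case needs no separate reduction.

\begin{thm}\label{thm:exact}
Let $c<1/2$ be a constant. Unless P=NP, no polynomial time algorithm computes
perfectly balanced partitions of solid grid graphs with ratio $\alpha=n^c$.
\end{thm}

\begin{proof}
Such an algorithm, ignoring the input $\eps$, would contradict
Theorem~\ref{thm:grids} with $d=0$.
\end{proof}

Among trees, $h$ vertices are already enough to be $h$-robust, and the range of
$c$ doubles.

\begin{thm}\label{thm:trees}
Let $c<1$ and $d$ be constants. Unless P=NP, no fully polynomial time algorithm
for \kbp on trees computes, for every $\eps>0$, sets of size at most
$(1+\eps)\lceil n/k\rceil$ with ratio $\alpha=n^c/\eps^d$.
\end{thm}

\begin{proof}
Let $G_i$ be the star on $a_ih$ vertices. It is $h$-robust, since each deleted
edge separates just one leaf from the centre. Joining the centres by a path of
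$3k-1$ edges gives a tree. Apply Lemma~\ref{lem:reduction} with $r=1$.
\end{proof}

If the stars are left unjoined, a solvable instance has optimum $0$, and an
algorithm with any finite ratio must return cut size $0$. The proof of
Lemma~\ref{lem:reduction}, now with $h=1$, thus also gives Feldmann's
observation that on disconnected graphs no finite ratio is possible in fully
polynomial time, unless P=NP.

\section{Conclusions}

The hardness of fast balanced partitioning follows from one property of the
gadgets, and the thresholds $1/2$ and $1$ for the exponent $c$ reflect that a
rectangle needs $h^2$ vertices to be $h$-robust while a star needs $h$. Neither
threshold can be raised, as ratios $O(\sqrt n)$ and $n$ are attainable in
polynomial time on solid grids and on trees, respectively~\cite{Fel13}. We close
with two variations, on which nothing above depends.

Grid graphs are sometimes required to be \emph{induced} subgraphs of the
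infinite grid. Theorems~\ref{thm:grids} and~\ref{thm:exact} hold under this
definition too. Reflect every second rectangle in its bottom row. Consecutive
rectangles are then adjacent in that row only, so the same graph is embedded as
an induced subgraph.

Feldmann also indicates that isoperimetric estimates extend his results to all
$c<1-1/\delta$ on grids of fixed dimension $\delta$. Here too the estimates can
be avoided, by the standard technique of routing along canonical paths
(cf.~\cite{Lei92}). Let $h=\ell^{\delta-1}$, and take a box with one side of
length $a_i\ell$ and all others of length $\ell$. Choose vertices $u$ and $v$
independently and uniformly at random, and walk from $u$ to $v$ by correcting
one coordinate after the other. The $j$-th leg of the walk lies on a uniformly
random line in direction $j$, and there are at least $h$ such lines. If $x_j$
edges in direction $j$ are deleted and $\sum_j x_j\leq\eps h$, the walk is
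therefore broken with probability at most $\sum_j x_j/h\leq\eps$. So some $u$
remains connected to at least a $1-\eps$ fraction of the vertices, and the box
is $h$-robust. It has $a_ih^r$ vertices for $r=\delta/(\delta-1)$. After joining
the boxes in a row, the proof of Lemma~\ref{lem:reduction} applies unchanged
with this $r$, provided that $q$ is chosen to be a multiple of $\delta-1$.

\end{document}
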